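\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coh}{Coh}
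\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Irreducible components of moduli of sheaves on ribbons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savarese and Viviani stratified the stack of torsion-free sheaves on a ribbon by complete type and listed its irreducible components. We give a short proof of both results. In the Fano case, which is the difficult one, we write a torsion-free sheaf as the kernel of a surjection from a vector bundle onto a sheaf on the reduced curve, and we deform the quotient. No Brill--Noether theory is needed. The original list has to be amended when the reduced curve is rational with normal bundle of degree $-1$, and we find the components in that case too.
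\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of any characteristic. A \emph{ribbon} is a projective $k$-scheme $X$ such that $C:=X_{\mathrm{red}}$ is a smooth connected curve and the nilradical $\sN\subset\cO_X$ has square zero and is a line bundle on $C$. We write $\ov g$ for the genus of $C$, $L:=\sN^{-1}$ for the normal bundle, and $\delta:=\deg L$. This note concerns the irreducible components of the stack of torsion-free sheaves on $X$, that is, of coherent sheaves that are pure of dimension one.

\subsection*{Motivation}

When $X$ is the double of the zero section in the total space of $L$, a torsion-free sheaf on $X$ amounts to a vector bundle on $C$ with an $L$-twisted Higgs field of square zero. These sheaves therefore form a closed part of the global nilpotent cone. Savarese and Viviani \cite{SV} found that, for an arbitrary ribbon, the components of the stack depend on the sign of $\delta-(2\ov g-2)$. We want a proof of this that uses only basic tools and shows where the sign enters.

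\subsection*{Previous results}

The foundations of the theory of sheaves on ribbons are due to Dr\'ezet \cite{DR1,DR2}. Semistable sheaves of generalized rank two were studied by Donagi--Ein--Lazarsfeld \cite{DEL} and Chen--Kass \cite{CK}; see \cite{Tam} for recent work allowing $C$ to be singular. Savarese \cite{S1} proved that a rank two bundle on $C$ deforms to a sheaf that is generically invertible on $X$ if $\ov g\geq2$ and $\delta>2\ov g-2$. He used maximal line subbundles and the ampleness of the theta divisor. In \cite{S2} he obtained partial results in higher rank and conjectured the list of components of the stable locus.

The general case is the subject of \cite{SV}, which contains the only proof known to us. Its main step \cite[Thm.~3.3]{SV} deforms a general sheaf $\sF$ of a stratum by finding a subsheaf $K$ and an injection $(\sF/K)\otimes\sN\to K$ between bundles of arbitrary rank. For this it appeals to the Segre invariants of a general bundle, to the dimension of its family of maximal subbundles, and to twisted higher rank Brill--Noether theory \cite{BPL,RT}.

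\subsection*{Our results}

We keep the terminology of \cite{SV}. The \emph{complete type} of a sheaf $\sF$ on $X$ is
$$
(r_\bullet;d_\bullet)=(r_0,r_1;d_0,d_1):=(\rk\sF_{|C},\ \rk\sN\sF;\ \deg\sF_{|C},\ \deg\sN\sF).
$$
Its \emph{generalized rank} and \emph{degree} are $R=r_0+r_1$ and $D=d_0+d_1$. Fix $R>0$ and $D$. Let $\cM_X(R,D)$ be the stack of torsion-free sheaves with these invariants; it is algebraic and locally of finite type over $k$. For $(r_\bullet;d_\bullet)\in\bN^2\times\bZ^2$ with sums $R$ and $D$, the \emph{stratum} $\cM_X(r_\bullet;d_\bullet)$ is the locus of sheaves of that complete type. Call $(r_\bullet;d_\bullet)$ \emph{admissible} if
$$
r_0\geq r_1,\qquad r_1=0\Rightarrow d_1=0,\qquad r_0=r_1\Rightarrow d_0\geq d_1+r_1\delta,
$$
and \emph{rigid} if in addition $r_0-r_1\leq1$. Order the types by the lexicographic order on $(r_1,d_1)$.

\begin{ThmA}[see Theorems \ref{T:nonempty}, \ref{T:dim}, \ref{T:spec}]\
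\begin{enumerate}[(1)]
\item A stratum is non-empty exactly when its type is admissible.
\item A non-empty stratum is locally closed. With its reduced structure it is smooth and irreducible, of dimension
$$
(r_0^2+r_1^2)(\ov g-1)+r_0r_1\delta=R^2(\ov g-1)+r_0r_1(\delta-2\ov g+2).
$$
\item For admissible types, $\ov{\cM_X(r_\bullet;d_\bullet)}$ meets $\cM_X(\wt r_\bullet;\wt d_\bullet)$ if and only if $(r_\bullet;d_\bullet)\geq(\wt r_\bullet;\wt d_\bullet)$.
\end{enumerate}
\end{ThmA}

The main theorem singles out the strata that give components.

\begin{ThmB}[see Proposition \ref{P:easy}, Corollary \ref{C:Fano}, Proposition \ref{P:exc}]
The irreducible components of $\cM_X(R,D)$ are the closures of the following strata.
\begin{enumerate}[(1)]
\item If $\delta<2\ov g-2$ (canonically polarized case): all admissible strata. Their dimension is a non-increasing function of the type. Its maximum $R^2(\ov g-1)$ is attained only by the closed stratum $\cM_X(R,0;D,0)$ of vector bundles on $C$.
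\item If $\delta=2\ov g-2$ (Calabi--Yau case): all admissible strata. Each has dimension $R^2(\ov g-1)$.
\item If $\delta>2\ov g-2$ (Fano case) and $(\ov g,\delta)\neq(0,-1)$: the rigid strata. Each has dimension
$$
\tfrac{R^2}{4}(2\ov g-2+\delta)\ \text{ for $R$ even},\qquad
\tfrac{R^2+1}{4}(2\ov g-2)+\tfrac{R^2-1}{4}\delta\ \text{ for $R$ odd}.
$$
\item If $(\ov g,\delta)=(0,-1)$: the rigid strata, and the admissible strata for which $r_0-r_1$ is at least $2$ and divides $d_0-d_1+r_1$.
\end{enumerate}
\end{ThmB}

These are Theorems A and B of \cite{SV}, with one correction. There, (3) is asserted for all $\delta>2\ov g-2$, but it is false for $(\ov g,\delta)=(0,-1)$, for example for the double of a $(-1)$-curve on a surface. Indeed, Lemma \ref{L:ext} then gives $\Ext^1_X(\cO_C,\cO_C)=0$. So $\cO_C^{\oplus2}$ is an open point of $\cM_X(2,0)$, although its type $(2,0;0,0)$ is not rigid. Part (4) replaces the false case. The results of \cite{SV} on semistability and tangent spaces are not treated here.

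The proof of (3) has three steps.
\begin{itemize}
\item Every torsion-free $\sF$ is the kernel of a surjection $\sV\to\sG$, where $\sV$ is a vector bundle on $X$ and $\sG$ is a sheaf on $C$ of rank $r_0-r_1$ (Proposition \ref{P:kernel}).
\item Every deformation of $\sG$ on $X$ can be followed by $\sV$, and hence by $\sF$ (Lemma \ref{L:lift}).
\item To move a vector bundle $G$ off $C$, it suffices to have a line subbundle $M$ and one \emph{non-zero} map $G/M\to M\otimes L$. These exist for \emph{every} $G$ of rank at least two (Lemma \ref{L:line}).
\end{itemize}
The first two steps remove the need for an injection between bundles of higher rank. The third needs no genericity assumption and treats all ranks and genera at once. We use no result of \cite{SV}. Besides basic deformation theory, the external inputs are the general statements collected in Fact \ref{F:std}.

\subsection*{Structure of the paper}

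Section \ref{S:sheaves} contains the preliminaries and the first two steps above. Theorem A is proved in Section \ref{S:stack}, and Theorem B in Section \ref{S:comp}.

\section{Sheaves on ribbons}\label{S:sheaves}

\subsection{Notation and standard facts}

All sheaves are coherent, and $\epsilon$ denotes a local generator of $\sN$. For sheaves $A,B$ on $C$ we set
$$
\chi(A,B):=\dim\Hom(A,B)-\dim\Ext^1_C(A,B)=\rk A\rk B\,(1-\ov g)+\rk A\deg B-\rk B\deg A.
$$

\begin{fact}\label{F:std}\
\begin{enumerate}[(1)]
\item (Flattening, \cite[Thm.~2.1.5]{HL}.) Given a sheaf on $C\times S$, with $S$ noetherian, the morphisms $T\to S$ along which it becomes flat with fibres of a given rank and degree are those that factor through a certain locally closed subscheme of $S$.
\item (Extensions, \cite[Cor.~3.2]{GPHS}.) The morphism from the stack of exact sequences $0\to B\to H\to A\to0$ of sheaves on $C$ to the stack of pairs $(A,B)$ is a vector bundle stack of rank $-\chi(A,B)$. In particular it is smooth and surjective, with irreducible fibres of that dimension.
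\item (Quot schemes, \cite[Prop.~2.2.8]{HL}.) The Quot scheme of a sheaf $G$ on $C$ has dimension at least $\chi(M,G/M)$ at the point $M\subset G$.
\item (Rigidity, \cite[\S4]{Mum}.) Let $B,Y,Y'$ be varieties, with $B$ complete. A morphism $B\times Y\to Y'$ that contracts one fibre $B\times\{y\}$ factors through $Y$.
\item (Grothendieck existence, \cite[Thm.~5.1.4]{EGA}.) Sheaves on $X\times\Spec k[[t]]$ form a category equivalent to that of compatible systems of sheaves on the schemes $X\times\Spec k[t]/(t^n)$. Vector bundles correspond to systems of vector bundles.
\end{enumerate}
\end{fact}

\subsection{Canonical filtrations}

For a sheaf $\sF$ on $X$, let $\sF^{(1)}$ be the subsheaf annihilated by $\sN$. Multiplication identifies $\sF/\sF^{(1)}$ with $\sN\sF\otimes L$. The sheaf
$$
\Gamma_\sF:=\sF^{(1)}/\sN\sF
$$
is locally the homology of $\epsilon$ acting on $\sF$. The exact sequence $0\to\Gamma_\sF\to\sF_{|C}\to\sN\sF\otimes L\to0$ gives the following ranks and degrees:
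\begin{equation}\label{E:inv}
\sN\sF:\ (r_1,d_1),\qquad \sF^{(1)}:\ (r_0,\,d_0-r_1\delta),\qquad \Gamma_\sF:\ (r_0-r_1,\,d_0-d_1-r_1\delta).
\end{equation}
We put $a(\sF):=\rk\Gamma_\sF=R-2r_1$. If $\sF$ is torsion-free, then $\sN\sF$ and $\sF^{(1)}$ are vector bundles on $C$. The invariants $R$ and $D$ can be read off the Hilbert polynomial, so they are additive and locally constant in flat families.

\subsection{Extensions}

Let $S$ be an affine $k$-scheme and let $Q,K$ be vector bundles on $C_S:=C\times S$. Given an extension $\sigma=[0\to K\to\sF\to Q\to0]$ on $X_S$, multiplication by $\sN$ on $\sF$ induces a map
$$
\pi(\sigma):Q\otimes\sN\to K.
$$
Its image is $\sN\sF$, and it is injective if and only if $K=\sF^{(1)}$. The following lemma is due to Dr\'ezet \cite[\S3.4]{DR2} when $S$ is a point.

\begin{lemma}\label{L:ext}
The bundle $Q$ is the restriction of a vector bundle on $X_S$, and there is an exact sequence, natural in $Q$ and $K$,
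$$
0\to\Ext^1_{C_S}(Q,K)\to\Ext^1_{X_S}(Q,K)\xrightarrow{\ \pi\ }\Hom(Q\otimes\sN,K)\to0.
$$
\end{lemma}
\begin{proof}
The map $\pi$ is compatible with pull-backs, push-outs and Baer sums, and $\pi(\sigma)=0$ means that $\sF$ is an $\cO_{C_S}$-module. It remains to prove surjectivity. The obstruction to extending $Q$ to a vector bundle $\wt Q$ on $X_S$ lies in $H^2(C_S,\cEnd(Q)\otimes\sN)$. This group vanishes because $C_S$ is covered by two affine open sets. The extension $0\to Q\otimes\sN\to\wt Q\to Q\to0$ has $\pi=\mathrm{id}$, so its push-out along any $\phi:Q\otimes\sN\to K$ has $\pi=\phi$.
\end{proof}

For $S$ a point and $\sigma_0,\sigma_1\in\Ext^1_X(Q,K)$, the class $\sigma_0+t\sigma_1$ on $X\times\bA^1$ defines a flat family of torsion-free sheaves. We will use such families twice.

\subsection{Torsion-free sheaves as kernels}

\begin{prop}\label{P:kernel}\
\begin{enumerate}[(1)]
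\item Every torsion-free sheaf $\sF$ embeds in a vector bundle $\sV$ on $X$ with $\sV/\sF\cong\Gamma_\sF\otimes L$.
\item If $0\to\sF\to\sV\to\sG\to0$ is exact on $X$ and $\sV$ is locally free, then $a(\sF)=a(\sG)$.
\end{enumerate}
\end{prop}
Part (1) extends the description of generalized line bundles as twisted ideal sheaves \cite[Prop.~8.2.1]{DR1}. For quasi-locally free sheaves, a dual presentation appears in \cite[\S5.1]{DR2}.

\begin{proof}
(1) Put $K=\sF^{(1)}$, $Q=\sN\sF\otimes L$ and $W=K\otimes L$. Let $j:Q\to W$ be the inclusion and let $\sigma\in\Ext^1_X(Q,K)$ be the class of $\sF$. Let $\tau\in\Ext^1_X(W,K)$ be the class of a vector bundle $\wt W$ on $X$ extending $W$. Both $\pi(\sigma)$ and $\pi(j^*\tau)$ are the inclusion $\sN\sF\subset K$, so $\sigma-j^*\tau\in\Ext^1_C(Q,K)$. Since $\Ext^2_C(W/Q,K)=0$, this difference is $j^*\tau'$ for some $\tau'\in\Ext^1_C(W,K)$.

Let $\sV$ be the extension of class $\tau+\tau'$. As $j^*(\tau+\tau')=\sigma$, it contains $\sF$ with quotient $W/Q=\Gamma_\sF\otimes L$. As $\tau'$ splits locally, $\sV$ is locally isomorphic to $\wt W$.

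(2) At the generic point, view the three stalks as differential modules with differential $\epsilon$. The middle one is acyclic, so the connecting map identifies the homologies of the other two.
\end{proof}

\begin{lemma}\label{L:lift}
Let $\fG$ be a sheaf on $X\times\Spec k[[t]]$. Any surjection $q:\sV\to\fG/t\fG$ from a vector bundle on $X$ is the reduction modulo $t$ of a surjection $\fV\to\fG$ from a vector bundle.
\end{lemma}
\begin{proof}
Cover $X$ by two affine open sets $U_1,U_2$ on which $\sV$ is free, say of rank $r$. This is possible because $\sV$ is free near any finite set of points. The pair $(\sV,q)$ is then given by surjections $q_i:\cO^r\to\fG/t\fG$ on $U_i$ and an invertible matrix $h$ on $U_1\cap U_2$ with $q_1=q_2h$.

Suppose that we have such data modulo $t^n$. Lift $q_1,q_2,h$ arbitrarily modulo $t^{n+1}$. By Nakayama's lemma the $q_i$ remain surjective and $h$ remains invertible. The error $q_1-q_2h$ takes values in $t^n\fG/t^{n+1}\fG=q_2(t^n\cO^r)$. Hence it equals $q_2\circ t^nu$ for some matrix $u$ on the affine set $U_1\cap U_2$, and replacing $h$ by $h+t^nu$ removes it.

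Induction and Fact \ref{F:std}(5) give a map $\fV\to\fG$. Its cokernel vanishes on the special fibre, and so is zero because $X$ is proper.
\end{proof}

\section{The stack of torsion-free sheaves}\label{S:stack}

Throughout this section, $E$, $K$ and $\Gamma$ denote sheaves on $C$ with the ranks and degrees listed in \eqref{E:inv} for $\sN\sF$, $\sF^{(1)}$ and $\Gamma_\sF$ respectively.

\subsection{Non-emptiness}

\begin{thm}\label{T:nonempty}
The stratum $\cM_X(r_\bullet;d_\bullet)$ is non-empty if and only if $(r_\bullet;d_\bullet)$ is admissible.
\end{thm}
\begin{proof}
A sheaf in the stratum gives an injection of vector bundles $E\to K$. Conversely, by Lemma \ref{L:ext}, any such injection comes from an extension of $E\otimes L$ by $K$, which lies in the stratum. The existence of an injection forces admissibility, by comparing ranks and degrees.

If the type is admissible, then a bundle $E$ exists, and \emph{every} such $E$ embeds in some $K$. For $r_0>r_1$, take $K=E\oplus\Gamma$ with $\Gamma$ locally free. For $r_0=r_1$, take the dual of a subsheaf of $E^*$ of colength $d_0-d_1-r_1\delta$.
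\end{proof}

\subsection{Irreducibility and dimension}

\begin{thm}\label{T:dim}
An admissible stratum is locally closed. With its reduced structure it is smooth and irreducible of dimension $(r_0^2+r_1^2)(\ov g-1)+r_0r_1\delta$.
\end{thm}
As in \cite[Thm.~2.10]{SV}, and in the spirit of \cite{Lau}, we build the stratum by two successive extensions. We use $\sF^{(1)}$ where \cite{SV} uses $\sF_{|C}$, so that Lemma \ref{L:ext} reduces the second extension to one on $C$.

\begin{proof}
By Fact \ref{F:std}(1), the families $\sF$ for which $\sF_{|C}$ is flat of rank $r_0$ and degree $d_0$ form a locally closed substack $\cS$ whose points are those of the stratum. We will see that $\cS$ is smooth, hence reduced.

In such a family $E=\sN\sF$ is flat and commutes with base change. The same then holds for $K=\sF^{(1)}=\ker(\sF\twoheadrightarrow E\otimes L)$. Thus $E$ and $K$ are families of vector bundles on $C$, the map $E\to K$ is injective on fibres, and $\Gamma=K/E$ is flat. Conversely, suppose that $\sF$ is an extension of families of bundles $E\otimes L$ by $K$ with $\pi$ injective on fibres. Then $K=\sF^{(1)}$, and $\sF_{|C}$ is flat because it is an extension of $E\otimes L$ by $K/E$.

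So $\cS$ maps to the stack $\cT$ of exact sequences
$$
0\to E\xrightarrow{\ \phi\ }K\to\Gamma\to0\qquad\text{with $K$ locally free,}
$$
and the fibre classifies the extensions of $E\otimes L$ by $K$ on $X$ with $\pi=\phi$. Over an affine scheme $S\to\cT$, one such extension exists by Lemma \ref{L:ext}. Subtracting it identifies $\cS\times_\cT S$ with the stack of extensions of $E\otimes L$ by $K$ on $C$. By Fact \ref{F:std}(2), $\cS\to\cT$ is smooth and surjective, with irreducible fibres of dimension $-\chi(E\otimes L,K)$.

By the same Fact, $\cT$ is open in a vector bundle stack of rank $-\chi(\Gamma,E)$ over the stack of pairs $(\Gamma,E)$. Lemma \ref{L:coh} below now shows that $\cS$ is smooth and irreducible, with
\begin{equation}\label{E:dim}
\dim\cS=-\chi(E,E)-\chi(\Gamma,\Gamma)-\chi(\Gamma,E)-\chi(E\otimes L,K).
\end{equation}
Since $\chi(E\otimes L,K)=\chi(E,K)-r_0r_1\delta$, additivity turns this into $-\chi(E,E)-\chi(K,K)+r_0r_1\delta$, which is the stated number.
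\end{proof}

\begin{lemma}\label{L:coh}
If non-empty, the stack $\Coh_n^d$ of sheaves of rank $n$ and degree $d$ on $C$ is smooth and irreducible of dimension $n^2(\ov g-1)$.
\end{lemma}
\begin{proof}
We recall the standard argument. Smoothness and the dimension follow from $\Ext^2_C=0$. For connectedness, note that every extension degenerates to the split one. If $n=0$, every sheaf thus degenerates to some $\bigoplus_{i=1}^d\cO_{p_i}$, and these are parametrized by $C^d$. If $n>0$, any two sheaves contain a common line bundle of very negative degree, and we apply induction on $n$ to the quotients.
\end{proof}

\subsection{Specializations}

\begin{thm}\label{T:spec}
For admissible types, $\ov{\cM_X(r_\bullet;d_\bullet)}$ meets $\cM_X(\wt r_\bullet;\wt d_\bullet)$ if and only if $(r_\bullet;d_\bullet)\geq(\wt r_\bullet;\wt d_\bullet)$.
\end{thm}
\begin{proof}
If they meet, there is a flat family $\fF$ over a discrete valuation ring with generic fibre of type $(r_\bullet;d_\bullet)$ and special fibre $\sF$ of type $(\wt r_\bullet;\wt d_\bullet)$. The quotient of $\fF_{|C}$ by its torsion over the base is flat. Its special fibre is therefore a quotient of $\sF_{|C}$ of rank $r_0$ and degree $d_0$. So either $\wt r_0>r_0$, or $\wt r_0=r_0$ and $\wt d_0\geq d_0$. This is the required inequality.

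For the converse we may assume that the types are different.

\underline{Case I:} $r_1>\wt r_1$. Choose a bundle $E=E'\oplus E''$ with $E'$ of rank $\wt r_1$ and degree $\wt d_1$. Choose an injection $(\phi',\phi''):E\to K$ as in the proof of Theorem \ref{T:nonempty}. Lift $(\phi',0)$ and $(0,\phi'')$ to $\sigma_0,\sigma_1\in\Ext^1_X(E\otimes L,K)$. In the family $\sF_t$ of class $\sigma_0+t\sigma_1$ we have $\sN\sF_t\cong E$ for $t\neq0$, while $\sN\sF_0\cong E'$.

\underline{Case II:} $r_1=\wt r_1$ and $m:=d_1-\wt d_1>0$. Here $r_1>0$. We use a degeneration of subschemes of length two, as in \cite[Lemma 4.5]{CK}. Take a torsion-free sheaf $\sF'$ of the admissible type $(r_0,r_1;d_0+m,d_1+m)$. On a dense open set it has a direct summand $\cO_X$. At each of $m$ points of that set, let $s$ lift a local parameter of $C$, and replace the stalk of the summand by the ideal
$$
I_t=(s^2,\ \epsilon-ts),\qquad t\in\bA^1.
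$$
This ideal has colength two for every $t$, so we get a flat family of subsheaves $\sF_t\subset\sF'$ of generalized degree $D$. The colength of $\sN I_t=(\epsilon s^2,t\epsilon s)$ in $\sN$ is one for $t\neq0$ and two for $t=0$. Hence $\deg\sN\sF_t=d_1$ for $t\neq0$, and $\deg\sN\sF_0=d_1-m=\wt d_1$.
\end{proof}

\section{Irreducible components}\label{S:comp}

The strata are irreducible, locally closed and disjoint, and they cover a stack that is locally of finite type. This has two consequences.
\begin{enumerate}[(a)]
\item Each irreducible component is the closure of the stratum through its generic point, and that stratum contains a non-empty open substack of $\cM_X(R,D)$.
\item A stratum contained in the closure of a different one has strictly smaller dimension.
\end{enumerate}

\subsection{The canonically polarized and Calabi--Yau cases}

Here the argument is the dimension count of \cite[Prop.~3.1]{SV}.

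\begin{prop}\label{P:easy}
Parts (1) and (2) of Theorem B hold.
\end{prop}
\begin{proof}
The product $r_0r_1=r_1(R-r_1)$ increases strictly with $r_1\in[0,R/2]$. By Theorem \ref{T:dim}, the dimension of a stratum is a strictly decreasing function of $r_1$ if $\delta<2\ov g-2$, and is constant if $\delta=2\ov g-2$. By (b) and Theorem \ref{T:spec}, no stratum lies in the closure of another, so (a) gives the list of components. The stratum with $r_1=0$ has dimension $R^2(\ov g-1)$, and it is closed because its type is the smallest.
\end{proof}

\subsection{The Fano case}

We say that $\sF$ \emph{deforms to} $\sF'$ if they are the special fibre and the geometric generic fibre of a flat family over $k[[t]]$.

\begin{prop}\label{P:def}
Let $\sF$ be torsion-free and let $G$ be the quotient of $\Gamma_\sF\otimes L$ by its torsion subsheaf. Suppose that $G$ has a line subbundle $M$ with $\Hom(G/M,M\otimes L)\neq0$. Then $\sF$ deforms to a torsion-free sheaf $\sF'$ with $a(\sF')=a(\sF)-2$.
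\end{prop}
When $\sF$ is a rank two bundle on $C$, this criterion goes back to \cite[Thm.~7.2.3]{DR1}.

\begin{proof}
As $C$ is a smooth curve, $\Gamma_\sF\otimes L\cong G\oplus T$ with $T$ torsion. Let $\sigma_0\in\Ext^1_C(G/M,M)$ be the class of $G$. By Lemma \ref{L:ext} there is $\sigma_1\in\Ext^1_X(G/M,M)$ with $\pi(\sigma_1)\neq0$. Let $\fG$ be the direct sum, over $k[[t]]$, of the family $\sigma_0+t\sigma_1$ and the constant family $T$. It is flat with special fibre $G\oplus T$. On its geometric generic fibre $\sG'$, the sheaf $\sN\sG'=\im(t\pi(\sigma_1))$ has rank one. So $a(\sG')=\rk G-2=a(\sF)-2$.

By Proposition \ref{P:kernel}(1), $\sF$ is the kernel of a surjection $\sV\to G\oplus T$ from a vector bundle. Extend it to $\fV\to\fG$ by Lemma \ref{L:lift}. Since $\fG$ is flat, the kernel is flat and commutes with base change. Its special fibre is $\sF$. Its geometric generic fibre $\sF'$ is a subsheaf of a vector bundle with quotient $\sG'$. Hence $\sF'$ is torsion-free, and $a(\sF')=a(\sG')$ by Proposition \ref{P:kernel}(2).
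\end{proof}

\begin{thm}\label{T:def}
Assume that $\delta>2\ov g-2$ and $(\ov g,\delta)\neq(0,-1)$. Then every torsion-free sheaf $\sF$ with $a(\sF)\geq2$ deforms to a torsion-free sheaf $\sF'$ with $a(\sF')=a(\sF)-2$.
\end{thm}
\begin{proof}
The assumptions give $h^0(L)\geq\delta+1-\ov g>0$. So Proposition \ref{P:def} applies, by the next lemma.
\end{proof}

\begin{lemma}\label{L:line}
Let $L$ be a line bundle on $C$ of degree $\delta>2\ov g-2$ with $H^0(L)\neq0$. Every vector bundle $G$ on $C$ of rank $n\geq2$ has a line subbundle $M$ with $\Hom(G/M,M\otimes L)\neq0$.
\end{lemma}
For $n=2$ and $\ov g\geq2$ this is shown in the proof of \cite[Thm.~1]{S1}. As there, we take $M$ of maximal degree. The bounds \eqref{E:MS} come from the argument of Mukai--Sakai \cite{MS}.

\begin{proof}
Let $Z$ be a reduced irreducible component of the Quot scheme of rank one subsheaves $M\subset G$ of maximal degree. It is a projective variety, and every $M\in Z$ is a subbundle by maximality. We have
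\begin{equation}\label{E:MS}
\chi(M,G/M)\leq\dim Z\leq n-1.
\end{equation}
The first inequality is Fact \ref{F:std}(3) at a general point of $Z$. For the second, consider the evaluation map $Z\times C\to\bP(G)$ to the bundle of lines in $G$, and fix $p\in C$. If $B\subset Z$ is a closed subvariety such that $B\times\{p\}$ is contracted, then all points of $B$ give the same subbundle by Fact \ref{F:std}(4). So $Z\times\{p\}\to\bP^{n-1}$ has finite fibres.

Suppose that $\Hom(G/M,M\otimes L)=0$ for all $M\in Z$. By Riemann--Roch,
$$
\chi(M,G/M)+\chi(G/M,M\otimes L)=(n-1)(\delta-2\ov g+2)\geq n-1.
$$
The first summand is at most $n-1$ and the second is at most $0$, so both bounds are attained. Therefore
$$
\dim Z=n-1>0\qquad\text{and}\qquad\Ext^1_C(G/M,M\otimes L)=0\ \text{ for all }M\in Z.
$$

Let $\mathbf M\subset G_Z$ be the universal subbundle on $C\times Z$. The bundle $\cHom(G_Z/\mathbf M,\mathbf M\otimes L)$ has no cohomology on any fibre $C\times\{M\}$. By base change and the Leray spectral sequence, it has none on $C\times Z$. Hence the map $\mathbf M\to\mathbf M\otimes L$ given by a non-zero section of $L$ extends to
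$$
\theta:G_Z\to\mathbf M\otimes L\subset G_Z\otimes L.
$$
Since $H^0(\cO_Z)=k$, the map $\theta$ is pulled back from a non-zero map $\theta_0:G\to G\otimes L$ on $C$. Then, for every $M\in Z$, the subbundle $M\otimes L$ is the saturation of $\im\theta_0$. So $Z$ is a point, a contradiction.
\end{proof}

\begin{cor}\label{C:Fano}
Part (3) of Theorem B holds.
\end{cor}
\begin{proof}
By Theorem \ref{T:def}, a stratum with $r_0-r_1\geq2$ contains no non-empty open substack of $\cM_X(R,D)$. So, by (a), every component is the closure of a rigid stratum. All rigid strata have $r_1=\lfloor R/2\rfloor$, and hence the stated dimension by Theorem \ref{T:dim}. By (b), each of them gives a component.
\end{proof}

\subsection{The exceptional case}

\begin{prop}\label{P:exc}
Part (4) of Theorem B holds.
\end{prop}
\begin{proof}
Now $C=\bP^1$ and $L=\cO(-1)$. The rigid strata have the largest dimension, so they give components. Let $\cS$ be an admissible stratum with $a:=r_0-r_1\geq2$. By \eqref{E:inv}, for $\sF\in\cS$ the sheaf $\Gamma_\sF$ has rank $a$ and degree $e:=d_0-d_1+r_1$.

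\underline{Case I:} $a$ does not divide $e$. The sheaves with $\Gamma_\sF$ locally free form a dense open subset of $\cS$, by the proofs of Theorems \ref{T:nonempty} and \ref{T:dim}. For such a sheaf, $G=\Gamma_\sF\otimes L$ is a sum of line bundles whose degrees are not all equal. A summand $M$ of largest degree has $\Hom(G/M,M(-1))\neq0$. By Proposition \ref{P:def} and (a), $\ov\cS$ is not a component.

\underline{Case II:} $a$ divides $e$. Put $\Gamma=\cO(e/a)^{\oplus a}$, so that $\Hom(\Gamma\otimes\sN,\Gamma)=0$. Let $E$ be a bundle of rank $r_1$ and degree $d_1$, and let $\sV$ be a vector bundle on $X$ extending $E\otimes L$. Then $\sF=\sV\oplus\Gamma$ lies in $\cS$, with $K=\sF^{(1)}=E\oplus\Gamma$. Writing $\langle A,B\rangle:=\dim\Ext^1_X(A,B)-\dim\Hom(A,B)$, we have
$$
\langle\sV,\sF\rangle=-\chi(E,E)-\chi(E\otimes L,K),\qquad
\langle\Gamma,\sV\rangle=-\chi(\Gamma,E),\qquad
\langle\Gamma,\Gamma\rangle=-\chi(\Gamma,\Gamma).
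$$
The first equality follows by applying the exact functor $\cHom(\sV,-)$ to $0\to K\to\sF\to E\otimes L\to0$. The second holds because $\cHom(\Gamma,\sV)=\cHom(\Gamma,E)$ and $\cExt^1_X(\Gamma,\sV)=0$, as one sees from the local resolution $\cdots\xrightarrow{\epsilon}\cO_X\xrightarrow{\epsilon}\cO_X$ of $\cO_C$. The third follows from Lemma \ref{L:ext}.

Adding them and comparing with \eqref{E:dim}, we get $\langle\sF,\sF\rangle=\dim\cS$. The tangent space of $\cM_X(R,D)$ at $\sF$ is $\Ext^1_X(\sF,\sF)$, and the automorphism group of $\sF$ is open in $\Hom(\sF,\sF)$. So the stack has dimension at most $\dim\cS$ at $\sF$, and $\ov\cS$ is a component.
\end{proof}

\end{document}
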